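\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\HH}{{\mathbb H}}
\newcommand{\6}{\partial}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\pf}{\noindent{\bf Proof: }}
\newcommand{\step}[1]{\smallskip\noindent{\bf Step #1: }}
\newcommand{\done}{\hfill$\blacksquare$\medskip}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\begin{document}

\begin{center}
{\LARGE\bf HKT metrics and Obata holonomy\\[2mm] in real dimension 8}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
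\end{center}

\begin{quote}\small
{\bf Abstract}\\
The theorem of Grantcharov, Lejmi and Verbitsky states that a compact
hypercomplex manifold with Obata holonomy in $SL(2,\HH)$ is HKT exactly
when $\dim H^1({\cal O}_M)$ is even. We prove it using only Stokes'
formula and second order elliptic equations. No currents, duality
theorems or Bott--Chern cohomology are needed. The real $(2,0)$-forms
make up a Lorentzian vector bundle, and we show that it always contains a
parallel line which is timelike or null. In the first case the manifold is
hyperk\"ahler. In the second, two linear equations produce the HKT metric.
It also follows that the holonomy of a compact manifold is never the whole
of $SL(2,\HH)$.
\end{quote}

\tableofcontents

\section{Introduction}

\subsection{Hypercomplex manifolds and HKT metrics}

All manifolds in this paper are connected.

\begin{definition}
A {\bf hypercomplex structure} on $M$ consists of three integrable complex
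structures with $IJ=-JI=K$. They are parallel for exactly one torsion-free
connection $\nabla$, the {\bf Obata connection} (\cite{Ob}). When
$\dim_\R M=8$ and the holonomy of $\nabla$ is contained in $SL(2,\HH)$, we
call $M$ an {\bf $SL(2,\HH)$-manifold}.
\end{definition}

\begin{definition}(\cite{HP})
A metric $g$ invariant under $I,J,K$ determines the form
$\Omega=g(J\cdot,\cdot)+\sqrt{-1}\,g(K\cdot,\cdot)$, of type $(2,0)$ on
$(M,I)$. The metric is {\bf HKT} when $\6\Omega=0$, and {\bf hyperk\"ahler}
when $\nabla\Omega=0$.
\end{definition}

Hypercomplex nilmanifolds of dimension 8 are $SL(2,\HH)$-manifolds
(\cite{BDV}). Some of them are HKT and some are not (\cite{FG}).

\subsection{Main result: the parity criterion}

We give a new proof of the main theorem of \cite{GLV}.

\begin{theorem}\label{main}
A compact $SL(2,\HH)$-manifold $(M,I,J,K)$ carries an HKT metric if and only
if $h^{0,1}:=\dim H^1({\cal O}_{(M,I)})$ is even.
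\end{theorem}

\pf Proposition \ref{parity} (i) and Section \ref{construction}. \done

The proof rests on the following statement, which assumes nothing about
$h^{0,1}$.

\begin{theorem}\label{holonomy}
A compact $SL(2,\HH)$-manifold is hyperk\"ahler, or else its tangent bundle
has a $\nabla$-parallel quaternionic line subbundle. In particular, its
holonomy is a proper subgroup of $SL(2,\HH)$.
\end{theorem}

\pf Subsection \ref{reduction}. \done

We have not found Theorem \ref{holonomy} in the literature. The question of
which groups occur as Obata holonomies of compact manifolds is raised in
\cite{V2}. The group $GL(2,\HH)$ does occur (\cite{So}).

\subsection{Earlier work and the scheme of the proof}

Theorem \ref{main} is modelled on the criterion for a compact complex surface
to be K\"ahler, proved directly by Buchdahl and Lamari (\cite{Bu,La}).
Lejmi and Weber deduced further HKT criteria from it (\cite{LW1}).
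The only earlier proof we know is the one in \cite{GLV}. It uses Hodge theory
on HKT manifolds (\cite{V1}), the quaternionic Dolbeault algebra, fourth order
Laplacians for Bott--Chern and Aeppli cohomology, a local $\6\6_J$-lemma for
currents obtained from the twistor space, Serre duality and the Hahn--Banach
theorem. None of these is used here. In exchange we solve one nonlinear
equation, that of a harmonic section, and we include the full argument.

\begin{remark}
There is a reason to avoid currents besides economy. In
\cite[Subsection 7.2]{GLV} (we refer to the arXiv text of September 2014),
separation gives a positive current annihilating the $\6$-closed {\em real}
$(2,0)$-forms. Step 3 there concludes that it annihilates every $\6\eta$,
and so is closed. However, $\6\eta$ is a complex combination of closed real
forms only when $\6\6_J\eta=0$. For instance, the real part of any exact
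$(2,0)$-form annihilates all closed real forms, and it need not be closed.
That step therefore needs an additional argument. Our proof does not
depend on it.
\end{remark}

\noindent{\bf Scheme of the proof:}

\step1 If $h^{0,1}$ is even, the $\6\6_J$-lemma holds for $\6$-closed
$(1,0)$-forms (Section \ref{sec-parity}).

\step2 The Lorentzian bundle $V$ of real $(2,0)$-forms has a harmonic unit
section or a parallel null line. A harmonic unit section is parallel, by two
applications of Stokes' formula (Section \ref{sec-harmonic}).

\step3 Given a parallel null line, we find a null section $n$ spanning it and
a second null section $s$ by solving linear equations. The form $s+n$ is HKT
(Section \ref{construction}).

\medskip

Step 1 is a shortened form of the degree argument in \cite[Section 6]{GLV}.
The alternative in Step 2 is a variant of the theorem of Corlette and
Donaldson (\cite{Co,Do}), which Wu and Zhang extended to non-flat connections
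(\cite{WZ}). Our equation has a first order term, as does the Hermitian
harmonic map equation of Jost and Yau (\cite{JY}), and we solve it by a
continuity method in the manner of Uhlenbeck and Yau (\cite{UY}). The first
application of Stokes' formula is a quaternionic version of the Siu--Sampson
argument (\cite{Siu,Sam}), used on non-K\"ahler surfaces in \cite{JY,CT}.
The second one is available because the coefficient bundle $V$ itself
consists of forms. It is what makes harmonic sections parallel.

From analysis we take the following standard facts on a compact manifold:
the Fredholm alternative, the $L^r$ and Schauder estimates, and
\begin{description}
\item[(A)] A real scalar elliptic operator of second order has a positive
eigenfunction (the Krein--Rutman theorem, \cite{KR}).
\item[(B)] Let $\Delta$ be such an operator, with positive symbol
$g^{\mu\nu}\xi_\mu\xi_\nu$ and $\Delta1=0$. If $\Delta f\geq -C$, then
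$\int_M(\max f-f)\leq C'$, with $C'$ independent of $f$. This is the weak
Harnack inequality \cite[Theorem 8.18]{GT}, applied along chains of balls.
\end{description}

\section{$SL(2,\HH)$-manifolds: basic notions}

From now on $M$ is a compact $SL(2,\HH)$-manifold. Hodge types refer to $I$,
and $\Lambda^r$ stands for $\Lambda^{r,0}(M)$.

\subsection{The Lorentzian bundle of real $(2,0)$-forms}

The formula $(\sigma\alpha)(x)=-\overline{\alpha(J\bar x)}$ on $\Lambda^1$
extends to a parallel antilinear automorphism $\sigma$ of the algebra
$\Lambda^*$, with $\sigma^2=(-1)^r$ on $\Lambda^r$. Forms fixed by $\sigma$
are called {\bf real}. Let $V\subset\Lambda^2$ be the bundle of real forms, so
that $\Lambda^2=V\otimes\C$. An element $\eta\in V$ is {\bf positive} if
$\eta(x,J\bar x)\geq0$ on $T^{1,0}M$, and {\bf strictly positive} if the
inequality is strict for $x\neq0$. The strictly positive sections are the
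forms $\Omega$ of the $I,J,K$-invariant metrics.

Call a basis $e^1,\dots,e^4$ of $\Lambda^1$ {\bf adapted} if
$e^2=\sigma e^1$ and $e^4=\sigma e^3$. By the holonomy assumption, the form
$e^{1234}$ at one point extends to a parallel real form $\Phi\in\Lambda^4$.
Functions are integrated against $\Phi\wedge\bar\Phi$. Define a parallel
scalar product on $V$ by $\eta\wedge\eta'=\la\eta,\eta'\ra\Phi$. In an
adapted basis with $e^{1234}=\Phi$, a real form is
\[
\eta=ae^{12}+be^{34}+ze^{13}+\bar ze^{24}+we^{14}-\bar we^{23},\qquad
\la\eta,\eta\ra=2(ab-|z|^2-|w|^2),
\]
where $a,b\in\R$. Thus $V$ has signature $(+,-,-,-,-,-)$. Diagonalizing a
quaternionic Hermitian form, one can arrange $z=w=0$. Hence the positive forms
fill the closed future cone, and the strictly positive ones fill its
interior. In particular, $\la\eta,\eta'\ra\geq0$ for positive $\eta,\eta'$.
If $\eta'$ is strictly positive, equality forces $\eta=0$, and
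$\eta'^\perp$ is negative definite. A non-zero positive null form equals
$e^{12}$ in some adapted basis with $e^{1234}=\Phi$.

For a real covector $\zeta$ put
\[ \Gamma(\zeta):=\zeta^{1,0}\wedge\sigma\zeta^{1,0}\in V. \]
This form is positive, and non-zero when $\zeta\neq0$. If $\beta$ is a 1-form
with values in a negative definite subbundle of $V$, we put
$\Gamma(\beta):=\sum\Gamma(\beta^i)$, where the $\beta^i$ are its components
in an orthonormal frame.

\subsection{The differentials $\6$, $\6_J$ with coefficients}

The symmetries of the curvature $R$ of $\nabla$ are well known (\cite{Sal}).

\begin{lemma}\label{curvature}
For $x,y,z\in T^{1,0}M$ one has $R(x,y)=R(Jx,Jy)=0$ and $R(x,Jy)=R(y,Jx)$.
The expression $R(x,Jy)z$ is symmetric in $x,y,z$.
\end{lemma}

\pf The two sides of the Bianchi identity
$R(x,y)\bar z=-R(y,\bar z)x-R(\bar z,x)y$ have different types, so both
vanish. As $R(x,y)$ commutes with $J$, it is zero. Thus the 2-form $R$ is
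$I$-invariant, and for the same reason it is $J$-invariant. This gives the
first assertions. The Bianchi identity for $x,Jy,z$ now reads
$R(x,Jy)z=R(z,Jy)x$. \done

Let $B$ be a tensor bundle, or a parallel subbundle or quotient of one, and
let $e_a$, $e^a$ be dual frames of $T^{1,0}M$ and $\Lambda^1$. On
$\Lambda^*\otimes B$ set
\[
\delta:=\sum e^a\wedge\nabla_{e_a},\qquad
\delta_J:=-\sum e^a\wedge\nabla_{Je_a}.
\]
Lemma \ref{curvature} gives
$\delta^2=\delta_J^2=\delta\delta_J+\delta_J\delta=0$. For trivial $B$ these
operators are $\6$ and $\6_J=\sigma\6\sigma^{-1}$, and
$\sigma\6_J=-\6\sigma$. Since $d\bar\Phi=0$, Stokes' formula gives
\begin{equation}\label{stokes}
\int_M\6\gamma\wedge\bar\Phi=\int_M\6_J\gamma\wedge\bar\Phi=0
\qquad(\gamma\in\Lambda^3).
\end{equation}

For a section $s$ of $B$ put $Ds:=\delta\delta_Js$. Take a real coframe
$\zeta^\mu$, and let $\Gamma^{\mu\nu}=\Gamma(\zeta^\mu,\zeta^\nu)\in V$ be the
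values of the symmetric polarization of $\Gamma$. Then
$\delta=\sum(\zeta^\mu)^{1,0}\wedge\nabla_\mu$ and
$\delta_J=\sum\sigma(\zeta^\mu)^{1,0}\wedge\nabla_\mu$. Averaging
$\delta\delta_J$ with $-\delta_J\delta$, we get
\begin{equation}\label{hessian}
Ds=\sum\Gamma^{\mu\nu}\otimes\nabla^2_{\mu\nu}s\in V\otimes B.
\end{equation}
For $B=V$, write $Ds\cdot s'\in V$ for the product of the {\em second} factor
of $Ds$ with $s'$. Then \eqref{hessian} yields
\begin{equation}\label{leibniz}
D\la s,s'\ra=Ds\cdot s'+Ds'\cdot s
+2\sum\Gamma^{\mu\nu}\la\nabla_\mu s,\nabla_\nu s'\ra.
\end{equation}

\begin{lemma}\label{commute}
Let $\tilde\6=\sum\tilde e^a\nabla_{e_a}$ act on $\Lambda^*\otimes\Lambda^*$,
where $\tilde e^a$ is exterior multiplication by $e^a$ in the second factor.
Then $D(\6s)=\tilde\6(Ds)$ for each section $s$ of $V$.
\end{lemma}

\pf It suffices to show that $\tilde\6$ commutes with $\delta$ and
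$\delta_J$. The commutators are $\sum\tilde e^ae^bR(e_a,e_b)=0$ and
$-\sum\tilde e^ae^bR(e_a,Je_b)$. Write $R(e_a,Je_b)e_c=\sum R^d_{abc}e_d$, and
let $\iota_d,\tilde\iota_d$ be the contractions with $e_d$ in the two factors.
The second commutator is
$\sum R^d_{abc}\,\tilde e^ae^b(e^c\iota_d+\tilde e^c\tilde\iota_d)$. It
vanishes because $R^d_{abc}$ is symmetric in $a,b,c$. \done

\subsection{Gauduchon forms and the Laplacian}

A strictly positive form $\Omega$ is called {\bf Gauduchon} if
$\6\6_J\Omega=0$. Such forms exist, by the usual argument (\cite{Ga,GLV}).
Indeed, take any strictly positive $\Omega_0$. By (A), the elliptic operator
$\rho\mapsto\6\6_J(\rho\Omega_0)/\Phi$ has a positive eigenfunction $\rho$,
and its eigenvalue is zero by \eqref{stokes}.

Fix a Gauduchon form $\Omega$. Let $g$ be the metric with
$|\zeta|^2_g=\la\Gamma(\zeta),\Omega\ra$, and from now on take the coframe
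$\zeta^\mu$ orthonormal. Pairing the first factor of \eqref{hessian} with
$\Omega$ gives the elliptic operator
\[ \Delta s:=\sum\nabla^2_{\mu\mu}s. \]
By \eqref{stokes}, $\int_M\Delta f=\int_Mf\,\6\6_J\Omega\wedge\bar\Phi=0$ for
each function $f$. If $B$ has a parallel scalar product of any signature, the
choice $f=\la x,x\ra$ gives
\begin{equation}\label{energy}
\int_M\la\Delta x,x\ra=-\int_M\sum\la\nabla_\mu x,\nabla_\mu x\ra.
\end{equation}

\begin{lemma}\label{linear}
Suppose that $B$ has a parallel definite scalar product, and let $c\geq0$ be a
function. Then every solution of $(\Delta-c)x=0$ is parallel. The equation
$(\Delta-c)x=z$ is solvable if $\int_M\la z,y\ra=0$ for all parallel $y$ with
$cy=0$.
\end{lemma}

\pf A section $y$ in the kernel of $\Delta-c$, or orthogonal to its image,
satisfies $\int_M\la(\Delta-c)y,y\ra=0$. By \eqref{energy}, $\nabla y=0$ and
$cy=0$. Now apply the Fredholm alternative. \done

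\section{Parity of $h^{0,1}$ and the $\6\6_J$-lemma}\label{sec-parity}

Let $H$ be the space of $\6$-closed $(1,0)$-forms modulo the $\6$-exact ones.
It is conjugate to the Dolbeault group $H^{0,1}(M,I)$, so $\dim H=h^{0,1}$.
Since $\int_M\Delta f=0$, the {\bf degree}
$\deg\alpha:=\int_M\6_J\alpha\wedge\Omega\wedge\bar\Phi$ is a well defined
linear form on $H$.

\begin{proposition}\label{parity}
(i) If $M$ is HKT, then $h^{0,1}$ is even.\\
(ii) If $h^{0,1}$ is even, then every $\6$-closed $(1,0)$-form $\alpha$ has
degree zero and satisfies $\6_J\alpha=\6\6_Jf$ for some complex function $f$.
\end{proposition}

\pf Let ${\cal H}$ be the space of $(1,0)$-forms killed by both $\6$ and
$\6_J$. It embeds in $H$, because $\6f\in{\cal H}$ implies $\Delta f=0$, and
then $f$ is constant. The antilinear map $\sigma$ preserves ${\cal H}$ and has
square $-1$, so $\dim{\cal H}$ is even.

We claim that ${\cal H}=\ker\deg$. Let $\6\alpha=0$ and $\deg\alpha=0$. By
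Lemma \ref{linear}, we can solve $\Delta f=\la\6_J\alpha,\Omega\ra$. Put
$\alpha'=\alpha+\6f$. Then $\gamma:=\6_J\alpha'=\6_J\alpha-\6\6_Jf$ is
orthogonal to $\Omega$. Also $\6\gamma=0$ and $\sigma\gamma=-\6\sigma\alpha'$,
so $\int_M\la\gamma,\sigma\gamma\ra=0$ by \eqref{stokes}. As $\Omega^\perp$ is
negative definite, $\gamma=0$. This proves the claim.

Therefore $h^{0,1}$ is even if and only if $\deg=0$, and (ii) follows. If $M$
is HKT, choose $\Omega$ with $\6\Omega=0$. Then $\6_J\Omega=0$, and $\deg=0$
by \eqref{stokes}. \done

\section{Harmonic sections and holonomy}\label{sec-harmonic}

\subsection{A vanishing lemma}

\begin{lemma}\label{vanishing}
Let $h$ be a section of $V$ such that
\[ Dh=a_1\otimes b_1+a_2\otimes b_2+X,\qquad
X\in\Omega^\perp\otimes\{b_1,b_2\}^\perp, \]
where the $a_i,b_i$ are positive and $b_1+b_2$ is strictly positive. Then
$X=0$ and $\la a_1,b_1\ra=\la a_2,b_2\ra=0$.
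\end{lemma}

\pf Give $V\otimes V$ the product scalar product. Since $\delta Dh=0$, the
form $\la Dh,Dh\ra\Phi$ is $\6$-exact: it is $\6$ of the wedge product of
$\delta_Jh$ and $Dh$, with coefficients paired. Hence
\[
0=\int_M\la Dh,Dh\ra
=\int_M\Big(\sum_{i,j}\la a_i,a_j\ra\la b_i,b_j\ra+\la X,X\ra\Big).
\]
The terms of the sum are non-negative. The tensor $X$ lies in the product of
two negative definite spaces, and this product is positive definite. So $X=0$.

The wedge product $V\otimes V\to\Lambda^4$ is parallel and takes $Dh$ to
$\6\6_Jh$. Therefore
\[
0=\int_M\6\6_Jh\wedge\bar\Phi=\int_M\big(\la a_1,b_1\ra+\la a_2,b_2\ra\big),
\]
and again both terms are non-negative. \done

\subsection{Existence of harmonic sections}

By a {\bf unit section} we mean a positive section $h$ of $V$ with
$\la h,h\ra=1$. It is {\bf harmonic} if $\Delta h$ is proportional to $h$ at
each point.

\begin{proposition}\label{existence}
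The bundle $V$ has a harmonic unit section or a parallel null line subbundle.
\end{proposition}

\pf Assume that there is no parallel null line. Fix a unit section $o$, and
measure $V$ by the Euclidean norm $|y|^2=2\la y,o\ra^2-\la y,y\ra$. For a
large constant $A$, the section $\kappa:=Ao-\Delta o$ is strictly positive.
For $t\in[0,1]$ we look for a unit section $h$ and a function $\lambda$ with
\begin{equation}\label{path}
\Delta h+t\kappa=\lambda h.
\end{equation}
For $t=1$ one can take $h=o$, and we need a solution for $t=0$. Pairing
\eqref{path} with $h$ gives
\[
\lambda=E+t\la\kappa,h\ra\geq E,\qquad\text{where }
E:=-\sum\la\nabla_\mu h,\nabla_\mu h\ra\geq0.
\]
Below, $C$ denotes constants independent of $t$ and $h$.

\step{1 (openness for $t>0$)}
The linearization of \eqref{path} is the elliptic operator $P$ on $h^\perp$
sending $x$ to the projection of $\Delta x-\lambda x$. Every $y\in V$
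satisfies $\la y,y\ra\leq\la y,h\ra^2$. By the Cauchy--Schwarz inequality in
$h^\perp$,
\[
\sum\la\nabla_\mu x,\nabla_\mu x\ra\leq\sum\la\nabla_\mu x,h\ra^2
=\sum\la x,\nabla_\mu h\ra^2\leq-E\la x,x\ra.
\]
Now \eqref{energy} gives
$\int_M\la Px,x\ra\geq-\int_Mt\la\kappa,h\ra\la x,x\ra>0$ for $x\not\equiv0$.
So $P$ has no kernel and no cokernel, and the implicit function theorem in
H\"older spaces solves \eqref{path} for nearby $t$.

\step{2 (two differential inequalities)}
Put $u:=\la h,o\ra\geq1$ and $w:=h/u$, so that $|w|^2\leq2$. Define the
1-forms
\[
p:=\la\nabla h,o\ra/u,\qquad q:=\la w,\nabla o\ra,\qquad
Y:=\nabla h/u-p\otimes w.
\]
Then $q$ is bounded, $Y$ takes values in $o^\perp$, and
\begin{equation}\label{klein}
d\log u=p+q,\qquad\nabla w=Y-q\otimes w,\qquad E=|p|^2+u^2|Y|^2.
\end{equation}
The last identity comes from squaring $uY=\nabla h-p\otimes h$. Expanding
$\Delta\la h,o\ra$ and using \eqref{path}, we find
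\[
\frac{\Delta u}{u}=\lambda-\frac{t\la\kappa,o\ra}{u}
+2\sum\la Y_\mu,\nabla_\mu o\ra+2g(p,q)+\la w,\Delta o\ra,
\]
which is at least $E+2g(p,q)-C|Y|-C$. Since
$\Delta\log u=\Delta u/u-|p+q|^2$, it follows that
\begin{equation}\label{ineq}
\Delta u\geq(E/2-C)\,u,\qquad\Delta\log u\geq u^2|Y|^2/2-C.
\end{equation}

\step{3 ($u$ is bounded)}
Suppose that $\max u_j\to\infty$ along a sequence of solutions. By
\eqref{ineq} and (B), the functions $\max\log u_j-\log u_j$ are bounded in
$L^1$. Hence $1/u_j\to0$ in measure, and also in $L^2$ because $u_j\geq1$.
Integrating the second inequality in \eqref{ineq} gives
$\|u_jY_j\|_{L^2}\leq C$. Therefore $Y_j$ is bounded in $L^2$ and tends to
zero in $L^1$.

By \eqref{klein} and Rellich's theorem, a subsequence of $w_j$ converges in
$L^2$ to a bounded section $n$, which satisfies
\[
\nabla n=-\la n,\nabla o\ra\otimes n,\qquad\la n,o\ra=1,\qquad
\la n,n\ra=\lim u_j^{-2}=0.
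\]
The first equation holds weakly, and it shows by induction that $n$ is smooth.
So $n$ spans a parallel null line, contrary to our assumption.

\step{4 ($E$ is bounded)}
By Step 3, $|h|\leq C$ and $|\nabla h|^2\leq CE$. Let $\hat\nabla$ combine
$\nabla$ on $V$ with the Levi-Civita connection of $g$. Then
$\Delta=\tr_g\hat\nabla^2+\hat\nabla_b$ for a fixed vector field $b$. Extend
$\Delta$ to $T^*M\otimes V$ by this formula. The commutator $[\Delta,\nabla]$
has order one, and
$\nabla\Delta h=d\lambda\otimes h+\lambda\nabla h-t\nabla\kappa$. Since
$\nabla h\perp h$, this gives
\[
\tfrac12\Delta E\geq\lambda E
-\sum\la\hat\nabla^2_{\mu\nu}h,\hat\nabla^2_{\mu\nu}h\ra-C(1+E).
\]
As in Step 1, the sum is at most
\[
\sum\la\hat\nabla^2_{\mu\nu}h,h\ra^2=\sum\la\nabla_\mu h,\nabla_\nu h\ra^2
\leq E^2\leq\lambda E.
\]
Thus $\Delta E\geq-C(1+E)$. By \eqref{ineq}, $\Delta(E+A'u)\geq E-C$ for a
large constant $A'$. Evaluating at a maximum of $E+A'u$ shows that $E\leq C$.

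Now $\Delta h$ is bounded by \eqref{path}, and the $L^r$ and Schauder
estimates bound all derivatives of $h$. So the set of $t$ for which
\eqref{path} is solvable is closed. By Step 1, its minimum is $0$. \done

\subsection{Reduction of holonomy}\label{reduction}

\begin{proposition}\label{alternative}
Either $M$ is hyperk\"ahler, or $V$ has a parallel null line subbundle.
\end{proposition}

\pf By Proposition \ref{existence}, we may assume that there is a harmonic
unit section $h$. Formula \eqref{leibniz} gives $Dh\cdot h=\Gamma(\nabla h)$,
so
\[ Dh=\Gamma(\nabla h)\otimes h+X,\qquad X\in V\otimes h^\perp. \]
Harmonicity says that $X\in\Omega^\perp\otimes h^\perp$. Lemma \ref{vanishing},
with $a_2=b_2=0$, gives $\la\Gamma(\nabla h),h\ra=0$. Hence $\nabla h=0$.
\done

A null line is spanned at each point by a form $e^{12}$. Its kernel
$F=\operatorname{span}(e_3,e_4)\subset T^{1,0}M$ is preserved by
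$x\mapsto J\bar x$, and it is parallel when the line is. The real vectors in
$F\oplus\bar F$ form a quaternionic line subbundle of $TM$. This proves
Theorem \ref{holonomy}.

\section{Construction of the HKT metric}\label{construction}

Assume that $h^{0,1}$ is even. Hyperk\"ahler metrics are HKT, so by Proposition
\ref{alternative} we may assume that $V$ contains a parallel null line $\ell$.
Choose a nowhere zero positive section $n$ of $\ell$, and write
$\nabla n=\theta\otimes n$.

\step{1 (normalization of $n$)}
Let $\alpha=\theta^{1,0}$. From $\delta^2n=0$ we get $\6\alpha=0$. Also
\[ Dn=-\delta_J(\alpha\otimes n)=(\Gamma(\theta)-\6_J\alpha)\otimes n, \]
so $\6_J\alpha$ is real. By Proposition \ref{parity}, $\6_J\alpha=Df$, and by
taking real parts we can make $f$ real. Replacing $n$ by $e^fn$ adds $\6f$ to
$\alpha$. After this change $\6_J\alpha=0$ and
\begin{equation}\label{Dn}
Dn=\Gamma(\theta)\otimes n.
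\end{equation}
Any section $s$ with $\la s,n\ra=1$ has $\la\nabla s,n\ra=-\theta$. By
\eqref{leibniz} and \eqref{Dn}, it satisfies
\begin{equation}\label{Dsn}
Ds\cdot n=\Gamma(\theta).
\end{equation}

\step{2 (a second null section)}
We look for a section $s$ with
\begin{equation}\label{eqs}
\la s,n\ra=1,\qquad\la s,s\ra=0,\qquad(\Delta-|\theta|^2)s\in\ell.
\end{equation}
Take any $s_0$ with $\la s_0,n\ra=1$. By \eqref{Dsn}, the section
$z:=(\Delta-|\theta|^2)s_0$ lies in $\ell^\perp$. The bundle
$Q:=\ell^\perp/\ell$ has a parallel definite scalar product, and we apply Lemma
\ref{linear} to the equation $(\Delta-|\theta|^2)x=-z$ in $Q$.

Let $y\neq0$ be a parallel section of $Q$ with $|\theta|^2y=0$. Then
$\theta\equiv0$, so $\nabla s_0$ takes values in $\ell^\perp$. The $(1,0)$-form
$\gamma:=\la\delta s_0,y\ra$ satisfies $\6\gamma=0$ and
$\6_J\gamma=-Ds_0\cdot y$. Hence $\int_M\la z,y\ra=-\deg\gamma=0$ by
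Proposition \ref{parity}.

So a solution $x$ exists. Lift it to $\ell^\perp$, and add to $s_0+x$ the
multiple of $n$ which makes it null. The resulting section $s$ satisfies
\eqref{eqs}. It is positive, and
\[ h:=s+n \]
is strictly positive, with $h\wedge h=2\Phi$. We shall prove that $\6h=0$.

\step{3 (the vanishing lemma)}
Write $\nabla s=-\theta\otimes s+\beta$, where $\beta$ takes values in
$\{s,n\}^\perp$. Then $Ds\cdot s=\Gamma(\beta)$ by \eqref{leibniz}. Together
with \eqref{Dn} and \eqref{Dsn}, this gives
\[
Dh=\Gamma(\theta)\otimes s+\big(\Gamma(\theta)+\Gamma(\beta)\big)\otimes n+X,
\qquad X\in V\otimes\{s,n\}^\perp.
\]
The last condition in \eqref{eqs} says that
$X\in\Omega^\perp\otimes\{s,n\}^\perp$. By Lemma \ref{vanishing}, $X=0$ and
\[
\la\Gamma(\theta),s\ra=\la\Gamma(\theta),n\ra=\la\Gamma(\beta),n\ra=0.
\]
The first two equalities give $\theta=0$, so $n$ is parallel. In an adapted
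basis with $n=e^{12}$, the third one says that the forms $(\beta^i)^{1,0}$ are
combinations of $e^1$ and $e^2$. Therefore, with $F=\ker n$ as above,
\begin{equation}\label{structure}
\nabla_xs=0\ \text{ for }x\in F,\qquad Dh=Ds=\phi\,n\otimes n
\end{equation}
for some function $\phi$. In particular, $\6\6_Jh=\phi\,n\wedge n=0$.

\step{4 ($\6h$ is parallel)}
The identity $\delta Ds=0$ means that $\6\phi\wedge n=0$. By Lemma
\ref{commute},
\[ D(\6s)=\tilde\6(\phi\,n\otimes n)=n\otimes(\6\phi\wedge n)=0. \]
Define $v\in T^{1,0}M$ by $\iota_v\Phi=\6s=\6h$. Then $\Delta v=0$. By
\eqref{structure}, $\6s=e^1\wedge\nabla_{e_1}s+e^2\wedge\nabla_{e_2}s$, and
$\nabla s$ has no $e^{34}$-component because it is orthogonal to $n$. So $\6s$
is divisible by $e^{12}$, which means that $v\in F$.

The bundle $F$ has the Hermitian norm $|x|^2=\eta(x,J\bar x)$, where
$\eta\in V$ is any form with $\la\eta,n\ra=1$. The choice of $\eta$ does not
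matter, since forms in $n^\perp$ vanish on $F$. Thus the norm depends only on
the parallel tensors $n,\Phi,I,J$, and is parallel. Lemma \ref{linear} now gives
$\nabla v=0$.

\step{5 ($\6h$ vanishes)}
Put $\xi:=\iota_vh=\iota_vs$. Since $v$ is parallel, Cartan's formula and
\eqref{structure} give
\[ \6\xi=\nabla_vs-\iota_v\6s=-\iota_v\iota_v\Phi=0. \]
Next, $\xi\wedge h=\frac12\iota_v(h\wedge h)=\6h$, and so
$\6_Jh=\sigma\xi\wedge h$. By Proposition \ref{parity}, $\6_J\xi=\6\6_Jf$ for
some $f$. Integrating by parts,
\[
\int_M\la\xi\wedge\sigma\xi,h\ra=\int_M\xi\wedge\6_Jh\wedge\bar\Phi
=\int_M\6_J\xi\wedge h\wedge\bar\Phi=\int_Mf\,\6\6_Jh\wedge\bar\Phi=0.
\]
The form $\xi\wedge\sigma\xi$ is positive and $h$ is strictly positive. Hence
$\xi=0$, and $\6h=0$. So $h$ is the form of an HKT metric, and Theorem
\ref{main} is proved. \done

\section{An example}

The last step can be seen explicitly on the family of hypercomplex
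nilmanifolds from \cite{FG}, which depends on $t\in(0,1)$. Rescaling the
invariant forms listed in \cite{LW2} gives an adapted coframe with
\[ de^1=de^2=0,\qquad\6e^3=0,\qquad\6e^4=c\,e^{12}, \]
where the real constant $c$ vanishes only for $t=\frac12$. The null form
$n=e^{12}$ is parallel, and $h=e^{12}+e^{34}$ is Gauduchon. One has
$\6h=\xi\wedge h$ with $\xi=-c\,e^3$. This form satisfies $\6\xi=0$ and
$\6_J\xi=c^2n$. For $c=0$ the form $h$ is HKT. For $c\neq0$ the degree of $\xi$
is positive, so $h^{0,1}$ is odd and there is no HKT metric.

\end{document}
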